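\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[Factoring divisorial contractions]{Factoring threefold divisorial contractions without blowing up curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every terminal $3$-fold divisorial contraction to a point, of any index, is a composition of flips, flops, divisorial contractions to points with minimal discrepancies, and their inverses. Inverse flips cannot be avoided in general. Over a singular point we determine exactly when there is a factorization of the more restrictive kind constructed by J.~A.~Chen. This corrects his theorem for points of type $cA/n$ and disproves its expected analogue in index one.
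\end{abstract}

\maketitle

\section{introduction}

One way to understand the steps of the three-dimensional minimal model program is to break them into simpler ones. Among divisorial contractions to a point, the simplest have discrepancy $1/n$ over a singular point of index $n\ge1$, or discrepancy $2$ over a smooth point, where one gets the ordinary blowup. We call these \emph{minimal contractions}, and their inverses \emph{minimal extractions}. All other divisorial contractions to points were classified by Kawakita, Hayakawa and Yamamoto (cf.\ \cite{Kk01,Kk02,Kk05,Kk12,Ha05,Ya}).

J.~A.~Chen and Hacon \cite{CH} factored flips and divisorial contractions to curves. For a contraction to a point of index $n>1$, \cite[Corollary 1.3]{Ch1} asserts a factorization into flips, flops, and minimal contractions and extractions at points of index $>1$. Section 4 of that paper predicts the analogous statement, with singular centers, for singular points of index one. The later theorem of \cite{Ch2} covers all indices and removes the flips, and H.-K.~Chen \cite{HC1} factors flops as well. Both results, however, use blowups of curves. See also \cite{HC2} for links between contractions to the same point, and \cite{Xi} for toric morphisms.

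The aim of this paper is to prove that blowups of curves are never needed, and to decide when the statement of \cite{Ch1} holds.

\begin{defn}
Let $f:Y\to X$ be a divisorial contraction to a point $P$. A \emph{model} is a $\bQ$-factorial terminal threefold, projective and birational over $X$. A \emph{factorization} of $f$ is a sequence of models
$$Y=X_m\dashrightarrow X_{m-1}\dashrightarrow\dots\dashrightarrow X_0=X$$
in which each map is a minimal contraction, a minimal extraction, a flop, a flip, or the inverse of a flip, over $X$. It is \emph{strict} if there is no inverse flip, every contraction is to a singular point, and every extraction is over a point of index $>1$.
\end{defn}

A flip is \emph{standard} if it is analytically the toric flip with weights $(k,1,-1,-1)$ for some $k\ge2$. The case $k=2$ is Francia's flip.

\begin{thm}\label{main}
Every divisorial contraction to a point, smooth or singular and of any index, has a factorization. The only inverse flips needed are inverses of standard flips.
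\end{thm}

Recall that the main series of contractions to points of type $cA/n$, $n\ge1$, consists of the weighted blowups of
\begin{equation}\label{typeA}
(xy+\psi(z,u)=0)\subset\bC^4/\tfrac1n(1,-1,b,0)\quad\text{with weights }\tfrac1n(r_1,r_2,a,n).
\end{equation}
We always normalize so that $r_1\le r_2$ and $0<b\le n$.

\begin{thm}\label{strict}
Let $f:Y\to X$ be a divisorial contraction with discrepancy $a/n$ to a singular point $P$ of index $n$. Then $f$ has a strict factorization if and only if it is not one of the following.
\begin{enumerate}
\item $f$ is of the form \eqref{typeA} with $br_1<a$.
\item $n=1$, and $Y$ has a unique non-Gorenstein point $Q$ over $P$, where either $a=2$ and $Q$ is of type $cD/3$, or $a=3$ and $Q$ is of type $cAx/4$, or $a=4$ and $Q$ is of type $\frac15(2,3,3)$.
\end{enumerate}
If $n>1$ and $f$ is not as in (1), all centers can be taken of index $>1$. In case (1), and in case (2) with $a\ge3$, every factorization involves the blowup of a smooth point or its inverse.
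\end{thm}

Thus the prediction for index one fails, for instance for $xy+z^2+u^5=0$ with weights $(1,3,2,1)$. Moreover, \cite[Corollary 1.3]{Ch1} holds precisely when case (1) is excluded. The following example can be checked directly.

\begin{exmp}\label{ex}
Let $Y$ be the weighted blowup of
$$X=(xy+z^2+u^3=0)\subset\bC^4/\tfrac12(1,1,1,0)$$
with weights $\frac12(1,5,3,2)$. Its only singularity is of type $\frac15(2,3,3)$, and the discrepancy is $\frac32$. The section of $-K_X$ given by $x$ has a pole on $Y$, since $\frac12<\frac32$. But flips, flops and minimal contractions to points of index $>1$ all preserve $H^0(-K)$. Hence $Y\to X$ is not a composition of such maps and their inverses. In the notation of \cite[\S3.5]{Ch1}, one has $w_2'=\frac12(0,4,2,2)$ here, so the $2$-ray game ends with a contraction to a curve.
\end{exmp}

One might hope that allowing smooth centers is enough. It is not.

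\begin{thm}\label{sharp}
Every factorization of the weighted blowup of a smooth point with weights $(1,1,2)$ contains an inverse flip.
\end{thm}

Here is the idea of the proof. Following \cite{Ch1,Ch2}, we extract a divisor over a non-Gorenstein point of $Y$ and play the $2$-ray game. The new issue is that the game may end by contracting a divisor to a curve. We locate the cases where this happens and reduce each of them to the blowup of a smooth rational curve in the smooth locus. After blowing up some points on it, this curve is the flipped curve of a standard flip, so its blowup can be produced from a quotient singularity. Removing the auxiliary points again requires a factorization of the $(1,1,2)$ blowup, which we construct by hand.

Section 2 recalls the classification and the $2$-ray game. Section 3 treats blowups of rational curves. In Section 4 we go through the classification and construct the factorizations. The obstructions are proved in Section 5.

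We work over $\bC$ and use the terminology of \cite{KM}. Both sides of a divisorial contraction are $\bQ$-factorial and terminal. All our modifications take place over $P$, so we may describe them in analytic coordinates.

\section{preliminaries}

\subsection{weighted blowups}
Let $P\in X$ be given by $(\varphi_1=\dots=\varphi_c=0)\subset\bC^{3+c}/\mu_n$, and let $w$ be a primitive vector of the weight lattice with positive entries. We call $w$ \emph{admissible} if the $w$-initial forms of the $\varphi_j$ define an integral threefold lying in no coordinate hyperplane. The weighted blowup $Y_w$ is then normal and $\bQ$-factorial, with one exceptional prime divisor $F_w$, and
$$\ord_{F_w}x_i=w_i,\qquad a(F_w,X)=\sum w_i-\sum wt_w(\varphi_j)-1 .$$
We write $Q_{x_i}$ for the origin of the $x_i$-chart. For any divisor $G$ over $P$,
\begin{equation}\label{center}
\ord_GF_w=\min_i\frac{\ord_Gx_i}{w_i},
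\end{equation}
and the center of $G$ on $Y_w$ lies in $(x_i=0)$ exactly when $i$ does not attain the minimum.

A divisorial extraction is determined by its valuation. We also use the following facts about a terminal point $Q$ of index $p$.
\begin{itemize}
\item[(F1)] If $D$ is a $\bQ$-Cartier Weil divisor, then $pD$ is Cartier at $Q$ \cite[\S5]{Ka88}.
\item[(F2)] If $p>1$, there is a minimal contraction to $Q$ \cite{Ha99,Ha00}. If moreover $Q$ is a quotient singularity or is of type $cA/p$ or $cAx/4$, then every divisor of discrepancy $1/p$ over $Q$ is the exceptional divisor of one (\cite{Ka96}, \cite[Theorems 6.4, 7.4, 7.9]{Ha99}).
\end{itemize}

\subsection{classification}
From now on $f:Y\to X$ contracts $E$ to a point $P$ of index $n$, with discrepancy $\alpha=a/n$. We record the part of the classification that we need. The coordinates are $x,y,z,u$ and possibly $t$, and $\psi,\chi$ denote power series.

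\begin{thm}[\cite{Kk01,Kk02,Kk05,Kk12,Ya}]\label{list}
Suppose that $f$ is not minimal. Then either $P$ is of type $cD/2$ or $cE/2$ and $\alpha=1$, or $f$ is the weighted blowup with one of the following admissible weights $v$. Orders of equations are taken with respect to $v$.
\begin{itemize}
\item[(A)] $X$ and $v$ are as in \eqref{typeA}. Here $r_1+r_2=ad$ with $n\mid d$, the series $\psi$ has order $\alpha d$ and contains $z^d$, and $(r_1,r_2,a)$ is primitive in the lattice
$$\Lambda=\{(s_1,s_2,c)\in\bZ^3\mid s_1+s_2=cd,\ c\equiv bs_1 \bmod n\}.$$
Smooth points are the case $d=1$.

\item[(D1)] $x^2+y^2u+x\chi(z,u)+\psi(y,z,u)=0$ in $\bC^4/\frac1n(1,1,1,0)$, of order $\alpha d$, and $v=(\frac{\alpha d+1}2,\frac{\alpha d-1}2,\alpha,1)$. Here $a$ is odd and $d\ge3$. Either $n=1$ and $d$ is odd, or $n=2$ and $4\mid d$.

\item[(D2)] $x^2+yt+\psi(y,z,u)=yu+z^d+u\chi(z,u)+t=0$ in $\bC^5/\frac1n(1,1,1,0,1)$, of orders $2\alpha d$ and $\alpha d$, and $v=(\alpha d,\alpha d-1,\alpha,1,\alpha d+1)$. Here $n\le2$ and $d\ge2$, and $d$ is odd if $n=2$.

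\item[(e1)] $x^2+ut+\psi(y,z,u)=y^2+\chi(x,z,u)+t=0$ in $\bC^5/\frac1n(1,1,1,0,0)$, of orders $2l+2$ and $2l$, and $v=(l+1,l,\alpha,1,2l+1)$. Either $(n,a)=(1,2)$ and $l\ge2$; or $(n,a)=(1,4)$, $l\ge5$ and $l\equiv1,2\bmod4$; or $(n,a)=(2,4)$, $l\ge3$ and $l\equiv0,3\bmod 4$.

\item[(e2)] $x^2+\psi(y,z,u)=0$, of order $2r$, and $v=(r,r,2,1)$ with $r\ge3$ odd. The series $\psi$ contains $z^r$ but not $y^2$, and $\alpha=2$.

\item[(e3)] A hypersurface of order $6$ whose equation contains $x^2$, $z^3$ and $yu^2$, with $v=(3,4,2,1)$ and $\alpha=3$.

\item[(e5)] $x^2+yt+\psi(z,u)=y^2+\chi(z,u)+t=0$, of orders $10$ and $6$, with $v=(5,3,2,2,7)$ and $\alpha=2$.

\item[(e9)] $x^2+y^3+\lambda y^2u^2+y\chi(z,u)+\psi(z,u)=0$, of order $14$, with $v=(7,5,3,2)$ and $\alpha=2$.

\item[(A$'$)] $xy+z^2+u^3=0$, with $v=(1,5,3,2)$ and $\alpha=4$.
\end{itemize}
In the last five cases $n=1$. Outside {\rm(A)}, {\rm(e3)} and {\rm(A$'$)}, the point $P$ is singular and not of type $cA/n$. In {\rm(e2)}, {\rm(e3)} and {\rm(A$'$)}, the only non-Gorenstein point on $E$ is $Q_y$. It is of type $cA/r$ or $cD/3$ in {\rm(e2)}, of type $cAx/4$ in {\rm(e3)}, and of type $\frac15(2,3,3)$ in {\rm(A$'$)}.
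\end{thm}

Thus case (2) of Theorem \ref{strict} consists of (e2) with a $cD/3$ point, (e3) and (A$'$).

In (D1), (e1) and (e5), the proper transform of $(z=0)$ lies in $|-K_Y|$. By (F1), $E$ is Cartier where $z\ne0$. Hence:
\begin{itemize}
\item[(F3)] At a point of $E$ with $z\ne0$, the weights of the nonvanishing invariant monomials have no common factor. In (e5) the same holds where $u\ne0$.
\end{itemize}
In particular $Q_z\notin Y$ in these cases.

\subsection{2-ray game}
The first lemma is standard (cf.\ \cite{CH}, \cite[\S3]{HC2}).

\begin{lem}\label{mmp}
Let $Z\to B$ be a projective birational morphism, where $Z$ is $\bQ$-factorial and terminal and $-K_Z$ is nef over $B$. For every divisor $A$ there is an $A$-MMP over $B$ all of whose steps are $K$-nonpositive.

In particular, let $Z'$ be normal, $\bQ$-factorial, projective over $B$, and isomorphic to $Z$ in codimension one. Then $Z\dashrightarrow Z'$ is a composition of flops and flips, and $Z'$ is terminal.
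\end{lem}

\begin{proof}
Since $Z$ is of Fano type over $B$, any MMP can be run and nef divisors are semiample. First run the $A$-MMP over the relative anticanonical model. Afterwards $A-\lambda K$ is nef over $B$ for $\lambda\gg0$, and we continue with scaling of $-K$. For the second assertion, let $A$ be the transform of an ample divisor on $Z'$.
\end{proof}

\begin{lem}\label{nef}
Let $Y\to B$ be a divisorial contraction, to a point or to a curve. Let $g:Z\to Y$ be a minimal contraction of a divisor $F$ to a point $Q$ of index $p>1$. Suppose that near the fiber through $Q$ there are effective divisors $D_i\equiv_B-c_iK_Y$, with $c_i>0$ and $\ord_FD_i\ge c_i/p$, having finitely many common points in that fiber. Then $-K_Z$ is nef over $B$. The inequality is automatic if $Q\in D_i$ and $c_i\le1$.
\end{lem}

\begin{proof}
Curves in $F$ are $K_Z$-negative. Any other curve in the fiber is not contained in some proper transform $D_{i,Z}$, and
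$$-c_iK_Z\equiv_B D_{i,Z}+(\ord_FD_i-c_i/p)F.$$
The last assertion follows from (F1).
\end{proof}

As in \cite{Ch1}, a \emph{link} for $f$ is a diagram
$$\begin{CD}
Z @>{\dashrightarrow}>> Z^\sharp\\
@VgVV @VV{g^\sharp}V\\
Y @. Y^\sharp\\
@VfVV @VV{f^\sharp}V\\
X @= X.
\end{CD}$$
Here $g$ is a minimal contraction of a divisor $F$ to a point $Q\in E$ of index $p>1$, the top map is a composition of flops and flips, and $g^\sharp$, $f^\sharp$ are divisorial contractions of $E$, $F$ respectively. Put $\theta=\ord_FE$ on $Y$ and $\mu=\ord_EF$ on $Y^\sharp$. The discrepancies of $f^\sharp$ and $g^\sharp$ are
$$\alpha'=a'/n=\theta\alpha+1/p,\qquad \alpha''=\alpha-\mu\alpha'.$$
For every semi-invariant $h$ at $P$ we have
\begin{equation}\label{compare}
\ord_Fh\ge\theta\ord_Eh,\qquad \ord_Eh\ge\mu\ord_Fh .
\end{equation}
If $g^\sharp$ contracts $E$ to a curve, it is generically the blowup of that curve, and $\alpha''=1$.

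\begin{prop}\label{link}
Let $f$ be a weighted blowup with admissible weights $v$, and let $g$ be as above. Suppose that the coordinates satisfying $\alpha\ord_Fx_i\ge\alpha'v_i$ have finitely many common zeros on $E$, and that one of them satisfies the strict inequality. Then $g$ extends to a link.

A coordinate vanishing at $Q$ satisfies the inequality if $v_i\le\alpha$, and satisfies it strictly if $v_i<\alpha$.
\end{prop}

\begin{proof}
The proper transform $D_i$ of $(x_i=0)$ has $c_i=v_i/\alpha$ and $\ord_FD_i=\ord_Fx_i-\theta v_i$. So our inequality is that of Lemma \ref{nef}. This gives the last assertion and shows that $-K_Z$ is nef over $X$.

Apply Lemma \ref{mmp} with $A=E_Z$. After flops and flips, $E$ is contracted. The strict inequality and \eqref{compare} give $\mu<\alpha/\alpha'$, so this contraction is $K$-negative. Its target is terminal and has $F$ as its only exceptional divisor over $X$.
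\end{proof}

\begin{cor}\label{weights}
Let $w$ be admissible with discrepancy $\alpha'=a'/n$. Suppose that $aw-a'v$ has $i$-th entry $-1$, and that its other entries are nonnegative and not all zero. Suppose also that $nv_i>1$ and that $Q_{x_i}\in Y$ is a quotient singularity or of type $cA/p$. Then there is a link with $Y^\sharp=Y_w$.

If moreover $u$ has weight $1$ for both $v$ and $w$, and $v_j>w_j$ for all other coordinates, then $g^\sharp$ contracts $E$ to the point $Q_u$, of index $n$, and $\alpha''=\alpha-\alpha'$.
\end{cor}

\begin{proof}
By \eqref{center}, $F_w$ has center $Q_{x_i}$ on $Y$, with discrepancy $\alpha'-\alpha w_i/v_i=1/(nv_i)$. The group of this chart has order $nv_i$, so this is the index. Apply (F2) and Proposition \ref{link}. The last assertion follows from \eqref{center} on $Y_w$.
\end{proof}

\section{blowups of rational curves}

For models $W$ and $W'$, write $W\sim W'$ if they are connected by minimal contractions, flops, standard flips, and their inverses.

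Let $C$ be a smooth rational curve in the smooth locus of $W$. We call $C$ \emph{linear} if it has an analytic neighborhood isomorphic to a neighborhood of the zero section of its normal bundle $N_C$. A \emph{$k$-curve}, for $k\ge1$, is a linear curve with $N_C=\cO(-1)\oplus\cO(-k)$.

Complete invariant curves on smooth toric threefolds are linear. Blowing up a point of a linear curve keeps it linear and twists $N_C$ by $\cO(-1)$. A curve with $N_C=\cO(-1)\oplus\cO(-3)$ is always linear, by Grauert's criterion \cite{Gr}: indeed $H^1(T_C\otimes S^iN_C^*)=0$ for $i\ge1$, and $H^1(N_C\otimes S^iN_C^*)=0$ for $i\ge2$.

We call $C$ \emph{contractible} if it is the exceptional locus of a morphism $W\to\overline W$ with $\overline W$ normal and projective over $X$.

\begin{lem}\label{contract}
Let $W\to B$ be a birational morphism of varieties projective over $X$, and let $C$ be a $k$-curve in a fiber. Suppose that some $\bQ$-divisor $T$ is negative on $C$ and nonnegative on all other curves in fibers. Then $C$ is contractible.
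\end{lem}

\begin{proof}
By \cite{Ar}, $C$ contracts to a point of an algebraic space $\overline W$ over $B$. Take $A$ ample and $s>0$ such that $L=A+sT$ has degree zero on $C$. Line bundles near $C$ are determined by their degree, so $L$ descends to $\overline W$. It is positive on all other curves in fibers.

Let $D$ be a surface in a fiber. The nef class $L|_D$ is a limit of classes of effective curves not containing $C$, so $T\cdot L\cdot D\ge0$. Hence $L^2\cdot D\ge A\cdot L\cdot D>0$. By the Nakai--Moishezon criterion \cite[Theorem 3.11]{Ko90}, $L$ is ample on $\overline W$ over $B$.
\end{proof}

A contractible $1$-curve can be flopped. For $k\ge2$ we have the following.

\begin{lem}\label{kcurve}
If $C$ is a contractible $k$-curve and $k\ge2$, then $\Bl_CW\sim W$.
\end{lem}

\begin{proof}
Near $C$, the threefold $W$ is toric, with cones $\langle e,e',p\rangle$ and $\langle e,e',q\rangle$, where $p+q=ke+e'$. The other subdivision gives a standard flip $W^-\dashrightarrow W$. Its cone $\langle p,q,e'\rangle$ is of type $\frac1k(1,1,k-1)$, and the minimal extraction there inserts the ray
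$$r=e+e'=\tfrac1k\bigl(p+q+(k-1)e'\bigr).$$
The relation $p+q=(k-1)e+r$ then defines a standard flip, or a flop if $k=2$, whose result is $\Bl_CW$. All these threefolds are projective over $\overline W$, because their local divisor classes are spanned over $\bQ$ by the canonical divisor and the exceptional divisor.
\end{proof}

The next statement is the key step.

\begin{prop}\label{112}
Let $W'\to W$ be the weighted blowup of a smooth point with weights $(1,1,2)$. Then $W'\sim W$.
\end{prop}

\begin{proof}
Using \'etale coordinates, it suffices to give a toric construction over the origin of $\bC^3$. Write $D_e$ for the divisor of a ray $e$. Put $m=e_1+e_2+e_3$. For a smooth toric model $V$ containing the curve $\ell=\langle m,e_3\rangle$, put $\widehat V=\Bl_\ell V$.

Let $V_0$ be the blowup of the origin. Then $\widehat V_0$ is the minimal extraction over the singular point of $W'$, so we must show that $\widehat V_0\sim V_0$. We first observe that each of the following operations preserves the classes of both $V$ and $\widehat V$.
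\begin{itemize}
\item[(a)] Blow up a fixed point not on $\ell$.
\item[(b)] Blow up a contractible invariant $k$-curve $C\ne\ell$, $k\ge2$, whose transform on $\widehat V$ is a $k$-curve or a $(k+1)$-curve.
\item[(c)] Flop a contractible invariant $1$-curve $C\ne\ell$ meeting $\ell$.
\end{itemize}
This is clear for (a), and for (b) if $C\cap\ell=\emptyset$. Suppose that $C$ meets $\ell$. Its transform on $\widehat V$ is contractible: apply Lemma \ref{contract} over the contraction of $C\subset V$, with $-T$ the exceptional divisor of $\widehat V\to V$. In case (c) this transform is a $2$-curve. So in both cases $\widehat V\sim\Bl_C\widehat V$ by Lemma \ref{kcurve}. Next, $\Bl_C\widehat V$ and $\Bl_\ell\Bl_CV$ differ by a flop, being the two small resolutions of the blowup of $C\cup\ell$. This proves (b). It also proves (c), since $\Bl_CV$ is the same on both sides of the flop.

We now use these operations to make $\ell$ a contractible $3$-curve.

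\smallskip\noindent{\bf Step 1.}
Blow up three points, inserting $h=e_1+e_2+m$ and then $h_i=e_i+m+h$ for $i=1,2$. Since $h_i+e_3=3m+e_i$, the curve $\langle m,e_i\rangle$ is a $3$-curve. The other complete curves in $D_{e_i}$ are $\langle e_i,h_i\rangle$ and $\langle e_i,h\rangle$, on which $D_{e_i}$ has degrees $1$ and $0$. So $\langle m,e_i\rangle$ is contractible, by Lemma \ref{contract} with $T=D_{e_i}$. Blow it up, inserting $r_i=m+e_i$.

Now $h_i+e_3=2m+r_i$, so $\langle m,r_i\rangle$ is a $2$-curve. It is contractible: take $T=D_m$ over the previous contraction. Blow it up, inserting $s_i=m+r_i$.

On $\widehat V$, the ray $e_3$ is replaced by $m+e_3$ in these two relations, so the two curves are a $4$-curve and a $3$-curve there. Thus both blowups are of type (b).

\smallskip\noindent{\bf Step 2.}
The complete curves in $D_{e_3}$ now form a chain, given by the rays $r_1,s_1,m,s_2,r_2$. The degrees of $D_{e_3}$ on them are $0,0,1,0,0$. Perform the following three operations, first for $i=1$ and then for $i=2$.
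\begin{itemize}
\item Blow up a point, inserting $g_i=e_i+r_i+e_3$. The degrees at $g_i,r_i,s_i$ become $1,-1,0$. As $g_i+s_i=3r_i+e_3$, the curve $\langle r_i,e_3\rangle$ is a $3$-curve. It is disjoint from $\ell$.
\item Blow up this curve, inserting $p_i=r_i+e_3$. The degrees at $g_i,p_i,s_i$ become $0,2,-1$. As $p_i+m=s_i+e_3$, the curve $\langle s_i,e_3\rangle$ is a $1$-curve.
\item Flop this curve. The degrees at $g_i,p_i$ become $0,1$, and the degree at $m$ drops by one.
\end{itemize}
Each curve used is the only one on which $D_{e_3}$ is negative, so it is contractible.

At the end the chain is $g_1,p_1,m,p_2,g_2$, with degrees $0,1,-1,1,0$, and $p_1+p_2=3m+e_3$. Hence $\ell$ is a contractible $3$-curve on the final model $V$. By Lemma \ref{kcurve}, $\widehat V_0\sim\widehat V\sim V\sim V_0$.
\end{proof}

\begin{lem}\label{fiber}
Let $V\to W$ be the blowup of a smooth curve in the smooth locus, and let $\Phi$ be a nontrivial fiber. Then $\Bl_\Phi V\sim V$, by maps which are isomorphisms over $V\setminus\Phi$.
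\end{lem}

\begin{proof}
In toric terms, $V$ is obtained by inserting $r=e_1+e_2$, and $\Phi=\langle r,e_3\rangle$. Insert $q=e_1+2r+e_3$. This is a $(1,1,2)$ blowup, so it preserves the class by Proposition \ref{112}. Now $q+e_2=3r+e_3$, so $\Phi$ is a $3$-curve. It is contractible, by Lemma \ref{contract} over $W$ with $T=D_{e_3}$. Inserting $p=r+e_3$ therefore gives a model $V'\sim V$.

Let $V''$ be the blowup of $\Bl_\Phi V$ at the point $\langle e_1,r,p\rangle$. This also inserts $q$. Since $q+e_3=e_1+2p$, the curve $\langle e_1,p\rangle\subset V''$ is a $2$-curve, and it is contractible with $T=D_{e_1}$. The corresponding standard flip is $V'\dashrightarrow V''$.
\end{proof}

\begin{prop}\label{curve}
Let $W$ be a model, and let $C$ be a smooth rational curve over $P$ in its smooth locus. Suppose that $N_C=\cO(j)\oplus\cO(-k)$ with $j\ge0$ and $k\ge1$, and that either $C$ is linear or $(j,k)=(0,2)$. Suppose that near the fiber over $P$ there is an effective $\bQ$-divisor $S$ such that
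\begin{enumerate}
\item $\operatorname{mult}_CS\ge1$ and $S\cdot C\le j$;
\item $S$ contains only finitely many curves over $P$, and is nonnegative on those other than $C$.
\end{enumerate}
If $W\to X$ is an isomorphism outside $P$, then $\Bl_CW\sim W$.
\end{prop}

\begin{proof}
Let $\pi:W'\to W$ be the blowup of $j+1$ general points of $C$, with exceptional divisors $E_i$. The transform $C'$ is a $(k+j+1)$-curve. The effective divisor $T=\pi^*S-\sum E_i$ is negative on $C'$ and positive on curves in the $E_i$. Any other curve over $P$ in its support misses the $E_i$, so $T$ is nonnegative on it. By Lemmas \ref{contract} and \ref{kcurve}, $W\sim W'\sim\Bl_{C'}W'$. Finally, $\Bl_{C'}W'$ is the blowup of $\Bl_CW$ along $j+1$ fibers, and Lemma \ref{fiber} applies.
\end{proof}

\section{case studies}

We construct a link for each non-minimal $f$ and determine the center of $g^\sharp$. Links for all types were found in \cite{Ch1,Ch2}, and several of the weights $w$ below come from there. Since the center depends on the precise equations, we give the verifications.

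Call a contraction \emph{obstructed} if it is listed in Theorem \ref{strict} (1) or (2). We shall use the following consequence of that list.
\begin{itemize}
\item[($*$)] A contraction with discrepancy $\le1$ is unobstructed. So is a contraction to a singular point not of type $cA/n$, provided that $n>1$, or that its exceptional divisor contains a point of index $\ge5$ or a non-Gorenstein point of type $cA/p$.
\end{itemize}
For the first assertion, note that $a\equiv br_1\bmod n$ in case (1).

\subsection{type (A)}\label{secA}
By primitivity, there is a vector $(r_1',r_2',a')\in\Lambda$ with
$$ar_1'-a'r_1=a'r_2-ar_2'=n,\qquad 0\le a'<a.$$
If $a'=0$, then $n\mid r_1'$ and so $a=1$. Hence $a'>0$ and $r_1'>0$. Also $r_2\ge ad/2\ge n$. Equality would give $a=2$ and $r_1=r_2=n$, which by primitivity is the ordinary blowup. So $r_2>n$ and $r_2'>0$.

The vector $w=\frac1n(r_1',r_2',a',n)$ has initial form $xy+z^d$ and discrepancy $a'/n$, and $aw-a'v=(1,-1,0,a-a')$. Corollary \ref{weights} gives a link in which $f^\sharp$ has the form (A). Near $Q_u$, the threefold $Y^\sharp$ is
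$$(xy+\psi'(z,u)=0)\subset\bC^4/\tfrac1n(1,-1,b,0),\qquad \psi'=u^{-\alpha'd}\psi(zu^{\alpha'},u).$$
As $r_1/r_1'<a/a'<r_2/r_2'$, formula \eqref{center} leaves three possibilities.

\smallskip\noindent{\bf Case 1.} $r_1<r_1'$.
Then $g^\sharp$ contracts $E$ to the point $Q_x$, of index $r_1'>1$, with discrepancy $1/r_1'$. It is minimal.

\smallskip\noindent{\bf Case 2.} $r_1>r_1'$.
Then $g^\sharp$ contracts $E$ to $Q_u$. It has the form (A), with the same $n,b,d$ and with the vector
$$(r_1'',r_2'',a'')=(r_1,r_2,a)-(r_1',r_2',a').$$

\smallskip\noindent{\bf Case 3.} $r_1=r_1'$.
Then $r_1(a-a')=n$ and $a\equiv a'\bmod n$. So $r_1=1$ and $a'=a-n\ge b$. In particular $br_1<a$. The center of $g^\sharp$ is the curve $C=(y=z=0)\subset F$.

If $d=1$, then $Y^\sharp$ is the weighted blowup of $\bC^3_{x,y,u}$ with weights $(1,a'-1,1)$, and $Z^\sharp=\Bl_CY^\sharp$. Proposition \ref{curve} applies with $(j,k)=(a'-1,1)$ and $S=(y=0)$. Thus $Z^\sharp\sim Y^\sharp$.

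Let $d\ge2$. As $\alpha-\alpha'=1$, the series $\psi'$ has multiplicity $d$. Consider the weighted blowup along the $x$-axis at $Q_u$ with weights $(d,1,1)$ on $(y,z,u)$. Its exceptional divisor is integral, and over $x\ne0$ it is the blowup of $C$. Hence it is $Z^\sharp$. Its $y$-chart is the quotient of a smooth threefold by a group of order $nd$. Let $Q'$ be the origin of this chart.

Let $W\to Y^\sharp$ be the weighted blowup of $Q_u$ with the admissible weights $\frac1n(1,bd-1,b,n)$, and let $G$ be its exceptional divisor. The center of $G$ on $Z^\sharp$ is $Q'$, and
$$a(G,Z^\sharp)=\frac bn-\frac{bd-1}{nd}=\frac1{nd}.$$
By (F2), $G$ is the exceptional divisor of a minimal contraction $Z_1\to Z^\sharp$. The divisors $(z=0)$ and $(u=0)$ are numerically equivalent to $-K_{Z^\sharp}$ over $Y^\sharp$, and their only common point in the fiber is $Q'$. By Lemma \ref{nef}, $-K_{Z_1}$ is nef over $Y^\sharp$.

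The transform of $C$ on $W$, still denoted by $C$, is covered by the $x$-chart of $Y^\sharp$ and the $x$-chart of $W$. In both charts the equation eliminates $y$, so they are smooth toric charts for the original coordinates $x,z,u$. Their cones are $\langle F,e_z,e_u\rangle$ and $\langle F,e_z,G\rangle$, where $F=\frac1n(1,a',n)$ and $G=\frac1n(2,a'+b,n)$. Since
$$G+e_u=2F-je_z,\qquad j=(a'-b)/n\ge0,$$
the curve $C$ is linear with $N_C=\cO(j)\oplus\cO(-2)$.

By Lemma \ref{mmp}, $Z_1\dashrightarrow\Bl_CW$ is a composition of flops and flips. Hence $\Bl_CW$ is terminal, and so is $W$.

Let $S$ be $\frac1d$ times the proper transform of $(y=0)$ on $W$. Then $\operatorname{mult}_CS=1$ and
$$S\cdot C=\tfrac1d(2\ord_Fy-\ord_Gy)=j.$$
On $Y^\sharp$, the set $F\cap(y=0)$ is $C$. So the other curves of $S$ over $P$ lie in $G$, where $S$ is ample. By Proposition \ref{curve} we obtain
\begin{equation}\label{chain}
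Z^\sharp\longleftarrow Z_1\dashrightarrow\Bl_CW\sim W\longrightarrow Y^\sharp .
\end{equation}
The last map has the form (A), with discrepancy $b/n$ and $b<a$.

\smallskip\noindent{\bf Claim.} \emph{If $d\ge2$ and $f$ is unobstructed, then so are $f^\sharp$ and $g^\sharp$.}

Case 3 does not occur. Put $b_1=b$, and take $0<b_2\le n$ with $b_2\equiv-b\bmod n$. The linear forms $\lambda_i=(b_ir_i-a)/n$ are integral on $\Lambda$. The larger $r_i$ is at least $a$, so being unobstructed means that $\lambda_1,\lambda_2\ge0$. This condition is symmetric in $x$ and $y$. Now
$$r_i\lambda_i'=r_i'\lambda_i\pm1,\qquad r_i\lambda_i''=r_i''\lambda_i\mp1,$$
with the upper signs for $i=1$. We have $r_2\ge2$, and $r_1\ge2$ in Case 2. Hence $\lambda_i'\ge0$, and $\lambda_i''\ge0$ in Case 2. This proves the claim.

\subsection{types (D1) and (D2)}
Put $a'=a-2$ in (D1) and $a'=a-1$ in (D2). Let $w$ be given by the formula for $v$, with $\alpha'=a'/n$ in place of $\alpha$. Its entries are positive.

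\smallskip\noindent{\bf Type (D1).}
We have $aw-a'v=(1,-1,0,2)$, and the equation contains $z^d$ by (F3). Let a monomial $x^iy^jz^ku^l$ of the equation have $v$-weight $\alpha d+e$ and $w$-weight $\alpha'd+e'$. Then $e\ge0$ and $e'$ are integers, and
$$ae'=a'e+i-j+2l.$$
If $j\le1$, this gives $e'\ge0$, with equality only for monomials in $y,z$. If $j\ge2$, the monomial is $y^2$ times a nonconstant invariant monomial, so again $e'\ge0$. Thus the initial form is $y^2u+\gamma z^d+yh(y,z)$ with $\gamma\ne0$. It is irreducible, and the discrepancy is $\alpha'$.

\smallskip\noindent{\bf Type (D2).}
We have $aw-a'v=(0,-1,0,1,1)$. Absorb into $t$ the terms of $\psi$ divisible by $y$. A monomial in $z,u$ has $w$-weight at least $a'/a$ times its $v$-weight, with equality only for powers of $z$. A term of the second equation divisible by $y$ has $w$-weight at least $\alpha'd$. So the initial forms are
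$$x^2+yt+\lambda z^{2d},\qquad yu+z^d+yh(y,z).$$
This complete intersection is a graph where $y\ne0$, and it meets $(y=0)$ in dimension two. Hence it is integral, and the discrepancy is $\alpha'$.

\smallskip
In both types, Corollary \ref{weights} gives a link in which $g^\sharp$ contracts $E$ to $Q_u$. If $n=1$ and $a'>1$, then $Y^\sharp$ has a point of index $\ge5$, namely $Q_x$ in (D1) and $Q_t$ in (D2). So $f^\sharp$ is unobstructed by ($*$).

We have $\alpha''\le1$, except in (D1) with $n=1$. In that case the equation at $Q_u$ is $y^2+x^2u+\gamma z^d+\cdots$. It has quadratic part $y^2$, and order $2d$ for the weights $(d,d,2,1)$. The $u$-chart of this weighted blowup is that of $Y$, and $u$ does not divide the initial form. So these weights are admissible and define $g^\sharp$. Because of the term $x^2u$, the point $Q_x\in Z^\sharp$ is of type $cA/d$. Hence $g^\sharp$ is unobstructed in all cases.

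\subsection{type (e1)}
We use the following weights.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|l|l}
 & a' & w & \text{initial forms}\\ \hline
a=2 & 1 & (\lceil\frac{l+1}2\rceil,\lceil\frac l2\rceil,1,1,l) & ut+U,\ \ t+T\\
a=4,\ l\text{ even} & 1 & (\frac{l+2}4,\frac{l+2}4,\frac1n,1,\frac l2) & x^2+ut+U(y,z),\ \ t+\gamma z^k\\
a=4,\ l\text{ odd} & 3 & (\frac{3l+5}4,\frac{3l+1}4,\frac3n,1,\frac{3l+1}2) & ut+\gamma z^k,\ \ t+y^2+T(x,z,u)
\end{array}$$
In the first row, $2w-v$ has last entry $-1$, and its other entries are $0$ or $1$ according as $v_i$ is even or odd. In the other two rows, $aw-a'v$ equals $(1,2,0,3,-1)$ and $(2,1,0,1,-1)$. The initial forms are read off from these vectors, using that invariant monomials have integral weights.

In the first row, $U$ and $T$ are the $v$-initial forms restricted to the two coordinates of even weight, one of which is $z$. They have no nontrivial common zero. For $z\ne0$ this is (F3), and for $z=0$ it follows from the term $x^2$ or $y^2$. So $U-uT$ is irreducible.

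In the other rows $\gamma\ne0$, since $Q_z\notin Y$. Eliminating $t$ gives the irreducible polynomials
$$x^2+U-\gamma uz^k\qquad\text{and}\qquad\gamma z^k-u(y^2+T).$$

So $w$ is admissible, with discrepancy $a'/n$. By Corollary \ref{weights} there is a link in which $g^\sharp$ contracts $E$ to $Q_u$. Only two of the resulting contractions have discrepancy $>1$.

In the third row, $Q_x\in Y^\sharp$ has index $\ge5$, so $f^\sharp$ is unobstructed. In the second row, after eliminating $t$, the equation at $Q_u$ is $x^2-uy^2-\gamma z^k+\cdots$. It has order $3l/2$ for the weights $(\frac{3l+2}4,\frac{3l-2}4,\frac3n,1)$, and no term is divisible by $xy$. So its quadratic part is $x^2$. As in (D1), these weights define $g^\sharp$. The point $Q_x\in Z^\sharp$ has index $\ge5$, so $g^\sharp$ is unobstructed.

\subsection{types (e5) and (e9)}
In (e5), take $w=(3,2,1,1,3)$, so that $2w-v=(1,1,0,0,-1)$. The initial forms are $yt+U(z,u)$ and $t+T(z,u)$, where $U,T$ have no nontrivial common zero by (F3). So $w$ is admissible, with discrepancy $1$, and Corollary \ref{weights} gives a link.

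In (e9), take $w=(3,2,2,1)$. The initial form is $x^2+y^3+\lambda y^2u^2$, so $w$ is admissible, with discrepancy $1$. By \eqref{center}, $F_w$ has discrepancy $\frac15$ over the quotient singularity $Q_y\in Y$. Proposition \ref{link} applies with the coordinates $z$ and $u$.

In both types, \eqref{center} gives $\mu=\frac32$ and $\alpha''=\frac12$. So $g^\sharp$ contracts $E$ to a non-Gorenstein point.

\subsection{type (e2) with a $cA/r$ point}
Write $r=2m+1$ and take $w=(m+1,m,1,1)$, so that $2w-v=(1,-1,0,1)$. Arguing as in (D1), we find that the initial form has weight $r$ and equals
$$uyL+c(y,z),\qquad L=\lambda_1y+\lambda_2z^m,\qquad c(0,z)\ne0.$$
If $L=0$, or if $\lambda_1=0$ and $m\ge2$, the equation at $Q_y$ has quadratic part $x^2$. Then $Q_y$ is of type $cD/3$, so $m=1$ and $L=0$. We postpone this case. In all other cases $L$ is irreducible and $Q_y$ is of type $cA/r$.

If $L\nmid c$, then $w$ is admissible and Corollary \ref{weights} applies.

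If $L\mid c$, introduce the coordinate $t=uy+c/L$ and give it weight $m+2$. The initial forms become
$$x^2+Lt+h(y,z,u),\qquad uy+c/L.$$
The second is irreducible, the first determines $t$ where $L\ne0$, and the locus $L=0$ has dimension at most two. So the new weights are admissible. The resulting divisor has discrepancy $1$ over $X$ and $1/r$ over $Q_y$. By (F2) and Proposition \ref{link}, with the coordinates $z$ and $u$, we get a link. Note that $\ord_Et\ge2m+2>m+2$.

In both situations, $g^\sharp$ contracts $E$ to $Q_u$ by \eqref{center}, and $\alpha'=\alpha''=1$.

\subsection{types (A$'$), (e3), and (e2) with a $cD/3$ point}\label{secX}
Here $Q_y$ has index $p=\alpha+1$. Let $g$ be any minimal contraction to $Q_y$. The coordinates of weight $\le\alpha$ have $Q_y$ as their only common zero on $E$, and one of them has weight $1$. So Proposition \ref{link} gives a link.

As $\alpha'=\theta\alpha+1/p$ is an integer, $\theta\equiv1/p\bmod\bZ$. If $\theta>1$, then $\alpha'\ge3$. Theorem \ref{list}, applied to $f^\sharp$, would then give a function of order $1$ along $F$, contrary to \eqref{compare}. Hence $\theta=1/p$ and $\alpha'=1$.

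By \eqref{compare}, $\mu\le1$. So $g^\sharp$ contracts $E$ to a point, except possibly when $\alpha=2$ and $\mu=1$.

When $\alpha=2$, the equation is
\begin{equation}\label{cd3}
x^2+\ell_1\ell_2\ell_3+yu^3+h(y,z,u)=0,\qquad \ell_i=z+\lambda_iy.
\end{equation}
The term $yu^3$ is present because $Q_y$ is of type $cD/3$. The monomials $y^iz^ju^k$ of $h$ satisfy
\begin{equation}\label{mono}
3i+2j+k\ge6,\qquad i+j+k\ge4,\qquad (i,j,k)\ne(1,0,3).
\end{equation}
These conditions imply $2i+2j+k\ge6$. Suppose that $g^\sharp$ contracts $E$ to a curve. We construct a chain \eqref{chain}.

\smallskip\noindent{\bf Step 1.} \emph{We identify $Y^\sharp$.}
We have $\ord_Fy=3\theta=1$ and $\ord_F\le\ord_E$. So $\ord_Fu=1$ and $\ord_F\ell_i\in\{1,2\}$. If all $\ell_i$ had order $1$, then $x^2$ would have order $3$. So we may assume that $z=\ell_1$ has order $2$. Then $\ord_Fx\ge2$.

The vector $w=(2,1,2,1)$ is admissible, with discrepancy $1$, since its initial form is $x^2+yu^3$ modulo $y^2$. The $u$-chart $U$ of $Y_w$ has coordinates
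$$x_1=x/u^2,\qquad y_1=y/u,\qquad z_1=z/u^2,\qquad u.$$
By \eqref{mono}, its equation is $y_1$ modulo $(x_1,y_1,u)^2$. So $U$ is smooth along $C=(x_1=y_1=u=0)$, which is the center of $E$.

Near the generic point of $g^\sharp(E)$, these four functions define a crepant birational morphism from $Y^\sharp$ to $U$. As $U$ is smooth along $C$, it is an isomorphism there. Thus $F=F_w$ and $Y^\sharp=Y_w$.

\smallskip\noindent{\bf Step 2.} \emph{We construct $W$ and $Z_1$.}
The remaining point of $C$ is $Q_z$. Put $(x,y,z,u)=(s^2\bar x,s\bar y,s^2,s\bar u)$. The equation at $Q_z$ is
$$\bar x^2+(s+\lambda_2\bar y)(s+\lambda_3\bar y)+\bar y\bar u^3+\bar h=0\quad\text{in }\bC^4_{\bar x,\bar y,s,\bar u}/\tfrac12(0,1,1,1),$$
where $y^iz^ju^k$ has become $s^{i+2j+k-4}\bar y^i\bar u^k$.

Blow up the $\bar u$-axis with weights $(1,2,1)$ on $(\bar x,\bar y,s)$. By \eqref{mono}, the initial form is $\bar x^2+\bar y\bar u^3+s^2\epsilon(\bar u)$ with $\epsilon(0)=1$, which is irreducible. As in Subsection \ref{secA}, this blowup is $Z^\sharp$. The origin $Q'$ of its $\bar y$-chart is the $cAx/4$ point
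$$x'^2+(s'+\lambda_2\sigma)(s'+\lambda_3\sigma)+\bar u^3+\dots=0\quad\text{in }\bC^4_{x',\sigma,s',\bar u}/\tfrac14(3,1,1,2).$$

Put $q=s+\lambda_2\bar y$. Let $W\to Y^\sharp$ be the blowup of $Q_z$ with weights $\frac12(2,1,3,1)$ on $(\bar x,\bar y,q,\bar u)$. The initial form is
$$\bar x^2+\bar y\bigl(\bar u^3+(\lambda_3-\lambda_2)q\bigr)\quad\text{modulo }\bar y^2,$$
so the weights are admissible. The exceptional divisor $G$ has discrepancy $\frac12$ over $Y^\sharp$. Its center on $Z^\sharp$ is $Q'$, where its discrepancy is $\frac12-\frac14=\frac14$. By (F2), it is the exceptional divisor of a minimal contraction $Z_1\to Z^\sharp$. Lemma \ref{nef}, applied to $(\bar x=0)$ and $(s=0)$, shows that $-K_{Z_1}$ is nef over $Y^\sharp$.

\smallskip\noindent{\bf Step 3.} \emph{We compute $N_C$ on $W$.}
The $\bar u$-chart of $W$ has coordinates
$$x_1,\qquad y_1,\qquad \bar u^2=1/z_1,\qquad q/\bar u^3=z_1^2u+\lambda_2z_1y_1,$$
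and its equation contains $y_1$ linearly. So $W$ is smooth along $C$. Since $y_1$ vanishes in the conormal bundle, these formulas give $N_C=\cO\oplus\cO(-2)$.

By Lemma \ref{mmp}, $Z_1\dashrightarrow\Bl_CW$ is a composition of flops and flips, and $W$ is terminal. The proper transform $S$ of $(y=0)$ lies in $|-K_W|$ and contains $C$, so $S\cdot C=0$. Its other curves over $P$ lie in $G$, where $S$ is ample. Proposition \ref{curve} now gives the chain \eqref{chain}, in which $W\to Y^\sharp$ is minimal.

\subsection{discrepancy $1$ over a $cD/2$ or $cE/2$ point}
These contractions were classified in \cite{Ha05}. By \cite[\S\S3.2--3.4]{Ch1}, each of them has a link with $\alpha'=\frac12$. Then $\alpha''<1$, so $g^\sharp$ contracts $E$ to a non-Gorenstein point.

\subsection{construction of the factorizations}

\begin{proof}[Proof of Theorem \ref{main}]
For type (A) we use induction on $a$. The maps $f^\sharp$, $g^\sharp$ in Case 2, and $W\to Y^\sharp$ in Case 3 have the form (A) with smaller $a$. All other maps in the link and in \eqref{chain} are of the permitted kinds.

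For the other types, $2\alpha$ is an integer, and we use induction on it. The contraction $f^\sharp$ has smaller discrepancy. The map $g^\sharp$ is either a contraction to a point with smaller discrepancy, or is factored in Subsection \ref{secX}. Each contraction to a point that arises is minimal, or of type (A), or covered by the induction hypothesis.

Inverse flips enter only through the relation $\sim$, so they are inverses of standard flips.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}, existence]
Suppose that $P$ is singular, and that $f$ is unobstructed and not minimal. We have found a link in which $f^\sharp$ and $g^\sharp$ are unobstructed contractions to singular points. If $n>1$, the center of $g^\sharp$ has index $>1$. The same induction gives the assertion.
\end{proof}

\section{obstructions}

\subsection{vector fields}
Paemurru \cite{Pa} showed that a $cA$ point can be the center of uncountably many divisorial contractions. Our first obstruction is that a contraction which moves in a family cannot be built from singular centers. By a vector field we mean a derivation of the sheaf of holomorphic functions.

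\begin{lem}\label{field}
Suppose that $P$ is singular, and that $f$ has a factorization in which all contractions and extractions have singular centers. Then
$$\ord_E\xi(h)\ge\ord_Eh$$
for every germ of a vector field $\xi$ and of a function $h$ at $P$.
\end{lem}

\begin{proof}
We show that $\xi$ lifts to each $X_i$, starting from $X_0=X$. By normality, lifting is preserved by small modifications and by contractions.

Let $W'\to W$ be a minimal contraction of a divisor $G$ to a singular point $Q$, and suppose that $\xi$ lifts to $W$. Its local flow fixes the isolated singularity $Q$. Hence the flow permutes the finitely many divisors of discrepancy $\le1$ centered at $Q$. By continuity, it preserves each valuation ideal of $G$. So the flow, and hence $\xi$, lifts to $W'$.

Finally, the flow on $Y$ preserves $E=f^{-1}(P)$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}, case (1) and case (2) with $a\ge3$]
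In case (1), the vector field
$$\xi=x^{b-1}(x\partial_z-\psi_z\partial_y)$$
is $\mu_n$-invariant and tangent to the equation. As $br_1<a$, the function $\xi(z^n)=nz^{n-1}x^b$ has smaller order than $z^n$.

In type (A$'$), the field $x\partial_z-2z\partial_y$ sends $z$, of order $3$, to $x$, of order $1$. In type (e3), with equation $\varphi$, the field $\varphi_y\partial_x-\varphi_x\partial_y$ sends $x$, of order $3$, to $\varphi_y$, of order $2$.

By Lemma \ref{field}, every factorization has a smooth center in these cases.
\end{proof}

\subsection{anticanonical sections}

\begin{proof}[Proof of Theorem \ref{strict}, case (2) with $a=2$]
Let $X$ be as in \eqref{cd3}. Let $B\to X$ be the blowup of the maximal ideal $\mathfrak m$ of $P$, and let $o$ be the origin of its $u$-chart. By \eqref{mono}, the equation at $o$ is
$$x^2+u^2y'+u\ell_1\ell_2\ell_3=0,\qquad y'\equiv y\bmod(y,z,u)^2.$$
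Blow up the line $(x=u=\ell_1=0)$. This is crepant. The $u$-chart has equation $x^2+y'+(\ell_1/u)\ell_2\ell_3=0$, and it is smooth over $o$. The only other point over $o$ is the origin of the $\ell_1$-chart. There the equation has the original shape, with $\ell_1$ deleted.

Repeat this with $\ell_2$ and $\ell_3$. The new $u$-charts are again smooth over $o$, and the last equation is $x^2+u^2y'+u=0$. So a Zariski neighborhood of $o$ has a projective crepant resolution $\widetilde B$.

For a model $\pi:W\to X$, put $I(W)=\pi_*\cO_W(-K_W)_P\subset\cO_{X,P}$. The ideal $I(Y)=(x,y,z,u^2)$ has colength two. Flips and flops do not change $I$. By (F1), neither do minimal contractions and extractions at points of index $>1$. If $W\to W_0$ is a minimal contraction to a singular Gorenstein point $Q$, then $I(W)$ consists of the sections of $-K_{W_0}$ vanishing at $Q$.

Hence a strict factorization would contain such a step with $I(W)=I(Y)$ and $I(W_0)=\mathfrak m$. Then $u$ generates $\cO(-K_{W_0})$ at $Q$, while $x,y,z$ vanish there as sections. So near $Q$, the map $W_0\dashrightarrow B$ is a crepant morphism sending $Q$ to $o$.

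Resolve this map away from $Q$, and run the MMP over a neighborhood of $o$. The relative canonical divisor is effective and misses $Q$, so the program does not affect $Q$. We obtain a $\bQ$-factorial minimal model over $B$ with a singular point. But it is connected to $\widetilde B$ by flops, and these preserve smoothness \cite{Ko89}. This is a contradiction.
\end{proof}

\subsection{inverse flips}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $E=\bP(1,1,2)$. Let $Z\to Y$ be the minimal extraction over its vertex. Let $\mathcal C$ be the class of models obtained from $Y$ or $Z$ by successive blowups of smooth points. It contains $Y$ but not $X$, and it is closed under minimal extractions. We show that it is closed under all steps other than inverse flips.

Let $W\in\mathcal C$, and let $C\subset W$ be a curve contracted over $X$ with $K_W\cdot C\le0$. Let $D$ be the last created exceptional divisor containing $C$, and let $\widetilde D$ be its minimal resolution. When $D$ is created it is a plane or the quadric cone $E$. The image of $C$ on it is a curve, of degree $\delta$ say. Let $m$ be the sum of the multiplicities of this curve at the smooth points blown up afterwards.

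In the case of a plane, $0\ge K_W\cdot C\ge-2\delta+2m$, so
$$-K_{\widetilde D}\cdot C=3\delta-m\ge2\delta.$$
In the case of the cone, $0\ge K_W\cdot C\ge-\frac32\delta+2m$, so
$$-K_{\widetilde D}\cdot C=2\delta-m\ge\tfrac54\delta.$$
In both cases $-K_{\widetilde D}\cdot C\ge2$, and so $C^2\ge0$ on $\widetilde D$ by adjunction. Thus no small contraction contracts $C$, and $W$ has no flip or flop over $X$.

Suppose now that a divisorial contraction of $W$ maps a divisor $D$ to a point. All curves in $D$ are then numerically proportional, so no later center lies on $D$. Hence the contraction undoes the creation of $D$. If $D=E$, its discrepancy is $3$, so it is not minimal. Otherwise its target lies in $\mathcal C$.
\end{proof}

\section{further remarks}

Each step of a factorization is an isomorphism outside finitely many points of $X$. So a divisorial contraction to a curve has no factorization over its target, and Theorem \ref{main} covers all divisorial contractions for which the question makes sense.

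Two finer questions remain. Theorem \ref{sharp} shows that inverse flips are necessary in Theorem \ref{main}, but we have not determined which of the contractions listed in Theorem \ref{strict} require them. Also, for the family \eqref{cd3} we have excluded only strict factorizations. We do not know whether smooth centers can be avoided there by allowing extractions over singular points of index one.

\begin{thebibliography}{Kk12}

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. 91 (1970).

\bibitem[HC1]{HC1} H.-K. Chen, \emph{On the factorization of three-dimensional terminal flops}, arXiv:2004.12711.

\bibitem[HC2]{HC2} H.-K. Chen, \emph{Minimal resolutions of threefolds}, arXiv:2304.08760.

\bibitem[Ch1]{Ch1} J. A. Chen, \emph{Factoring threefold divisorial contractions to points}, arXiv:1106.1705.

\bibitem[Ch2]{Ch2} J. A. Chen, \emph{Birational maps of $3$-folds}, Taiwanese J. Math. 19 (2015); arXiv:1304.5949.

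\bibitem[CH]{CH} J. A. Chen and C. D. Hacon, \emph{Factoring $3$-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. 657 (2011).

\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem[Ha99]{Ha99} T. Hayakawa, \emph{Blowing ups of $3$-dimensional terminal singularities}, Publ. RIMS 35 (1999).

\bibitem[Ha00]{Ha00} T. Hayakawa, \emph{Blowing ups of $3$-dimensional terminal singularities, II}, Publ. RIMS 36 (2000).

\bibitem[Ha05]{Ha05} T. Hayakawa, \emph{Divisorial contractions to $3$-dimensional terminal singularities with discrepancy one}, J. Math. Soc. Japan 57 (2005).

\bibitem[Kk01]{Kk01} M. Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. 145 (2001).

\bibitem[Kk02]{Kk02} M. Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to compound $A_1$ points}, Compositio Math. 133 (2002).

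\bibitem[Kk05]{Kk05} M. Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. 130 (2005).

\bibitem[Kk12]{Kk12} M. Kawakita, \emph{Supplement to classification of three-fold divisorial contractions}, Nagoya Math. J. 206 (2012).

\bibitem[Ka88]{Ka88} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).

\bibitem[Ka96]{Ka96} Y. Kawamata, \emph{Divisorial contractions to $3$-dimensional terminal quotient singularities}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[Ko89]{Ko89} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[Ko90]{Ko90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

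\bibitem[Pa]{Pa} E. Paemurru, \emph{Counting divisorial contractions with centre a $cA_n$-singularity}, arXiv:2204.08045.

\bibitem[Xi]{Xi} L. Xie, \emph{Decompositions of birational toric morphism between threefolds}, arXiv:2610.36802.

\bibitem[Ya]{Ya} Y. Yamamoto, \emph{Divisorial contractions to cDV points with discrepancy greater than $1$}, Kyoto J. Math. 58 (2018).

\end{thebibliography}

\end{document}
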